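\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\baselineskip=15pt

\title[Polytopal effective fronts]{Polytopal effective fronts of periodic Hamilton--Jacobi equations with continuous and H\"older speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogenization; Hamilton--Jacobi equations; effective fronts; stable norms; realization problem}
\subjclass[2020]{35B27, 37J51, 49L25, 53C22}

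\begin{abstract}
We determine which polytopes arise as effective fronts in the periodic homogenization of $u_t+a(x/\ep)|Du|=0$ in dimension $n\ge3$, for continuous speeds $a$ and for every H\"older class below $C^{1,1}$. First, by a surgery on minimizing curves, we bound the number of rationally independent coordinates of a vertex of any effective front. Second, we show that this bound is the only obstruction for polytopes. In particular, a centrally symmetric polytope is the effective front of a continuous speed if and only if each of its vertices is orthogonal to a nonzero integer vector.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns an inverse problem for the front propagation equation
\begin{equation}\label{e}
\begin{cases}
u^\ep_t+a\left(\frac{x}{\ep}\right)|Du^\ep|=0 &\text{for } x\in\R^n,\ t>0,\\
u^\ep(x,0)=\varphi(x) &\text{for } x\in\R^n,
\end{cases}
\end{equation}
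where $n\ge2$, $\ep>0$, and $\varphi$ is Lipschitz. Our hypotheses on the speed $a$ involve a parameter $\alpha\in[0,2]$:
\begin{itemize}
\item[(H1)] $a:\R^n\to(0,\infty)$ is continuous and $\Z^n$-periodic;
\item[(H2)] $a\in C^\alpha$, which means $C^0$ if $\alpha=0$, $C^{0,\alpha}$ if $0<\alpha\le1$, and $C^{1,\alpha-1}$ if $1<\alpha\le2$.
\end{itemize}
The travel time and its \emph{stable norm} are
\[
d_a(x,y):=\inf_\gamma\int\frac{|\dot\gamma|}{a(\gamma)},\qquad
N_a(v):=\lim_{L\to\infty}\frac{d_a(0,Lv)}{L},
\]
where $\gamma$ runs over the Lipschitz curves joining $x$ to $y$. The unit ball $D_a:=\{N_a\le1\}$ is the \emph{effective front}. As $\ep\to0$, equation \eqref{e} homogenizes \cite{LPV} to $u_t+\overline H(Du)=0$ with $\overline H(p)=\max_{v\in D_a}p\cdot v$.

The \emph{realization problem} asks which centrally symmetric convex bodies are of the form $D_a$; see \cite{BB,JTY1}. In stationary first passage percolation every such body occurs as a limit shape \cite{HM}. In the periodic setting the answer has been incomplete even for polytopes, where it depends on arithmetic. For $v\in\R^n\setminus\{0\}$, let $\rk v$ be the dimension of the $\Q$-vector space spanned by the coordinates of $v$. This is also the dimension of the smallest rational subspace containing $v$.

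Following the example of Hedlund \cite{He}, it was shown in \cite{BB,Jo,JTY1} that, for $n\ge3$, every centrally symmetric polytope whose vertices have rank one is realized by a smooth metric. In \cite{JTY1} the metric comes from a smooth speed $a$. For $n=2$, polygons with such vertices are realized by $C^{1,\beta}$ speeds for every $\beta<1$ \cite{JTY2}. On the other hand, a planar effective front has no corner in an irrational direction; see \cite{Ba} for smooth metrics and \cite{TY2} for continuous speeds. In higher dimensions, Burago, Ivanov, and Kleiner \cite{BIK} excluded vertices of rank $n$ for sufficiently smooth metrics. They also constructed metrics whose stable norm is not differentiable in a direction of rank $n$. Massart \cite{Mas} bounded the irrationality of a vertex by half the dimension for smooth time-periodic Lagrangians. For $n\ge3$, we know of no earlier obstruction for continuous speeds, and of no earlier realization of a prescribed polytope with a vertex of rank at least two.

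\smallskip
Our first main result solves the realization problem for polytopes in every class below $C^{1,1}$.

\begin{thm}\label{thm1}
Let $n\ge3$ and $0\le\alpha<2$. Let $P\subset\R^n$ be a convex polytope with nonempty interior and $P=-P$. There exists $a$ satisfying {\rm(H1)--(H2)} with $D_a=P$ if and only if
\begin{equation}\label{crit}
(2+\alpha)(\rk v-1)<2(n-1)
\end{equation}
for every vertex $v$ of $P$.
\end{thm}

For $\alpha=0$, condition \eqref{crit} says that $v$ is orthogonal to a nonzero integer vector. For $n=2$, it says that $\rk v=1$, so the statement is true in the plane as well by \cite{JTY2,TY2}. The critical case of equality in \eqref{crit} is included: it never occurs.

The necessity of \eqref{crit} is not limited to polytopes. We call $v\in\partial D_a$ a \emph{vertex} if the convex set
\[
F_v:=\{p\in\R^n\mid p\cdot v=1,\ p\cdot w\le N_a(w)\text{ for all }w\in\R^n\}
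\]
has dimension $n-1$.

\begin{thm}\label{thm2}
Let $n\ge2$ and $0\le\alpha\le2$, and assume {\rm(H1)--(H2)}. Then every vertex $v$ of $D_a$ satisfies \eqref{crit}.
\end{thm}

In three dimensions, these results and \cite{JTY1} cover all regularity classes up to $C^\infty$.

\begin{cor}\label{cor3}
Let $P\subset\R^3$ be as in Theorem {\rm\ref{thm1}}.
\begin{itemize}
\item[(i)] If every vertex has rank one, then $P=D_a$ for some $a\in C^\infty$.
\item[(ii)] If the largest rank of a vertex is two, then for each $\beta\in(0,1)$ we have $P=D_a$ for some $a\in C^{1,\beta}$, but $P\ne D_a$ for all $a\in C^{1,1}$.
\item[(iii)] If some vertex has rank three, then $P\ne D_a$ for all continuous $a$.
\end{itemize}
\end{cor}

For instance, the octahedron with vertices $\pm(1,\sqrt2,0)$, $\pm(0,1,\sqrt3)$, $\pm(\sqrt5,0,1)$ falls under (ii).

\smallskip
The approach bears some resemblance to the work of Mitake, Ni, and Tran \cite{MNT} on $u/\ep$-periodic Hamiltonians, which builds on \cite{Bu,TY1}. They cut minimizers, shift the pieces by periods, and patch them in the $(x,u)$-space, with the accumulated action $u$ as an additional coordinate. They then extract bounded correctors from the resulting $O(1)$ estimate for the metric. Our argument runs in two directions.

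For Theorem \ref{thm2}, the $O(1)$ estimate of Theorem \ref{thm:burago} supplies $n$ correctors with a common minimizer, and hence $n$ action coordinates. A local surgery shows that their differences are nearly constant close to the minimizer, whereas shifts by periods force these differences to take many values. Burago's cutting lemma enters only through the $O(1)$ estimate. The final count is of Sard type, as in \cite{BIK,FFR,Mas}, and the treatment of the critical exponent is in the spirit of \cite{Bat}.

For Theorem \ref{thm1}, we reverse the procedure. We cut the line $\R v$ into segments, shift them to one period cell, and patch curved copies of them together while prescribing their action coordinates. The construction is a relative of Whitney's example \cite{W} and of the Denjoy-type examples in \cite{BIK,Ha,Mat}.

Two difficulties are specific to this problem. First, the closures of irrational lines belonging to different vertices may intersect in $\T^n$. We therefore place each family of minimizers in a thin neighborhood of a graph, where the curves must be continually reordered without collision. Second, the reordering has to respect the isotropy of \eqref{e} and has to reach the exact threshold \eqref{crit}. We achieve this by carrying out the addition of base-$M$ expansions geometrically, one digit at a time, in disjoint slabs.

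\bigskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:cal} introduces the correctors and the surgery estimate, and Section \ref{sec:nec} contains the proof of Theorem \ref{thm2}. In Section \ref{sec:strands} we build the minimizing curves. Section \ref{sec:suf} completes the proofs of Theorem \ref{thm1} and Corollary \ref{cor3} and records what remains open. Two elementary geometric lemmas are proved in Appendix \ref{sec:app}. Throughout, $m:=n-1$, and the constants $c,C>0$ may change from line to line.

\section{Correctors and calibrated curves}\label{sec:cal}

In this section and the next, we assume (H1)--(H2) and fix a vertex $v$ of $D_a$. Put $b:=1/a\in C^\alpha$ and $\cL(\gamma):=\int b(\gamma)|\dot\gamma|$. We rely on the following theorem of Burago \cite{Bu}, which holds for all $\Z^n$-periodic length metrics on $\R^n$; see also \cite{TY1}.

\begin{thm}\label{thm:burago}
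There is $C>0$ such that $|d_a(x,y)-N_a(y-x)|\le C$ for all $x,y\in\R^n$.
\end{thm}

Choose affinely independent $p_0,\dots,p_m\in F_v$, and set
\[
u_i(x):=\inf_{y\in\R^n}\{p_i\cdot y+d_a(y,x)\},\qquad 0\le i\le m.
\]
Theorem \ref{thm:burago} gives $p_i\cdot x-C\le u_i(x)\le p_i\cdot x$. Moreover, $u_i(x)-p_i\cdot x$ is periodic, and
\begin{equation}\label{sub}
|u_i(x)-u_i(y)|\le d_a(x,y).
\end{equation}
We call $\gamma:\R\to\R^n$ \emph{calibrated} if
\[
d_a(\gamma(s),\gamma(t))\le t-s=u_i(\gamma(t))-u_i(\gamma(s))
\quad\text{for all } s<t \text{ and all } i.
\]
By \eqref{sub}, such a curve minimizes $\cL$ between any two of its points, and $\cL(\gamma|_{[s,t]})=t-s$. Let $K$ be the union of all calibrated curves.

\begin{lem}\label{lem:K}
The set $K$ is nonempty, closed, and $\Z^n$-invariant.
\end{lem}
\begin{proof}
Invariance is clear, and closedness follows from the Arzel\`a--Ascoli theorem. Let $\gamma_L$ be a minimizer from $0$ to $Lv$, parametrized by $\cL$-length. Its length differs from $L$ by at most $C$, and each $u_i$ increases along it by at least $L-C$. The functions $t-u_i(\gamma_L(t))$ are nondecreasing by \eqref{sub}, so their total increase is bounded independently of $L$. Hence there is a time interval of length $\sqrt L$ on which all of them increase by at most $C/\sqrt L$. Center this interval at time $0$, and shift the curve by an integer vector so that its midpoint lies in $[0,1]^n$. A subsequential limit as $L\to\infty$ is calibrated.
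\end{proof}

Define the Lipschitz map $W:=(u_1-u_0,\dots,u_m-u_0):\R^n\to\R^m$, and let $A$ be the matrix with rows $p_i-p_0$. Then $\ker A=\R v$, the map $W(x)-Ax$ is periodic, and $W$ is constant on each calibrated curve.

\begin{lem}\label{lem:flat}
For $x\in K$ and $h\in\R^n$,
\begin{equation}\label{flat}
|W(x+h)-W(x)|\le C|h|^{1+\alpha/2}.
\end{equation}
Moreover, $W$ is differentiable at every $x\in K$, with $DW(x)=0$.
\end{lem}
\begin{proof}
Since $W$ is Lipschitz, we may assume $0<|h|\le1$. Let $\tau\ge2|h|$. Cut out of a calibrated curve through $x$ a piece $\gamma:[-\tau,\tau]\to\R^n$, parametrized by Euclidean arclength, with $\gamma(0)=x$. Set
\[
\gamma^\pm(s):=\gamma(s)\pm\Big(1-\frac{|s|}{\tau}\Big)h.
\]
Apply \eqref{sub} to the two halves of $\gamma^+$, and use that $\gamma$ calibrates $u_i$. This gives
\[
\cL(\gamma|_{[0,\tau]})-\cL(\gamma^+|_{[0,\tau]})
\le u_i(x+h)-u_i(x)\le
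\cL(\gamma^+|_{[-\tau,0]})-\cL(\gamma|_{[-\tau,0]}).
\]
Neither bound depends on $i$, and they differ by $\cL(\gamma^+)-\cL(\gamma)$. Since $\cL(\gamma^-)\ge\cL(\gamma)$, we obtain
\[
|W(x+h)-W(x)|\le C\big(\cL(\gamma^+)+\cL(\gamma^-)-2\cL(\gamma)\big).
\]
Let $\omega_1$ and $\omega_2$ be the suprema of $|b(y+k)-b(y)|$ and $|b(y+k)+b(y-k)-2b(y)|$ over $y\in\R^n$ and $|k|\le|h|$. For almost every $s$ we have $|\dot\gamma^\pm|=1\pm q(s)+O(|h|^2/\tau^2)$, with $|q(s)|\le|h|/\tau$. Therefore
\[
|W(x+h)-W(x)|\le C\Big(\tau\omega_2+|h|\omega_1+\frac{|h|^2}{\tau}\Big).
\]
By (H2), $\omega_2\le C|h|^\alpha$ and $\omega_1\le C|h|^{\alpha/2}$. The choice $\tau=2|h|^{1-\alpha/2}$ proves \eqref{flat}. Taking instead $\tau=L|h|$, and letting first $h\to0$ and then $L\to\infty$, proves the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:nec}

\begin{proof}[Proof of Theorem {\rm\ref{thm2}}]
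Put $r:=\rk v-1$ and $\kappa:=1+\alpha/2$. We must prove $r\kappa<m$, and we may assume $r\ge1$. We work in the hyperplane $\Pi:=v^\perp$ and write $K_0:=K\cap\Pi$.

\smallskip
\noindent\textbf{Step 1.} We show that $W$ takes many values on $K_0$. On a calibrated curve $\gamma$, the quantity $A\gamma(t)$ is bounded, so $\gamma$ stays within a bounded distance of $\R v$. Also $p_0\cdot\gamma(t)-t$ is bounded. Thus $\gamma$ crosses $\Pi$, and $W(K_0)=W(K)$. This set contains a translate of $A\Z^n$.

Let $S$ be the smallest rational subspace containing $v$. By Kronecker's theorem, $(S\cap\Z^n)+\R v$ is dense in $S$. Hence $A(S\cap\Z^n)$ is dense in the $r$-dimensional space $AS$. For small $\delta>0$, we can therefore find $x_1,\dots,x_J\in K_0$, with $J\ge c\delta^{-r}$, whose values $W(x_j)$ are $\delta$-separated and lie in a fixed bounded set. The sets
\[
E_j:=\{x\in\Pi\mid |W(x)-W(x_j)|<\delta/2\}
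\]
are pairwise disjoint. Since $A$ is injective on $\Pi$, they lie in a ball $B_R$ independent of $\delta$.

\smallskip
\noindent\textbf{Step 2.} Set $s:=\delta^{1/\kappa}$ and
\[
G_s:=\{x\in\Pi\cap B_R\mid 0<\dist(x,K_0)\le s\}.
\]
We claim that $|G_s\cap E_j|\ge cs^m$, where $|\cdot|$ denotes Lebesgue measure on $\Pi$.

Follow a ray in $\Pi$ from $x_j$ until it first leaves $E_j$. Along this segment $W$ is Lipschitz and changes by $\delta/2$. Its derivative vanishes at the points of $K_0$ by Lemma \ref{lem:flat}. The whole change is thus the sum of the changes over the components of the complement of $K_0$ in the segment. Each component starts at a point of $K_0$. If their lengths are $g_1,g_2,\dots$, then \eqref{flat} yields $\sum_ig_i^\kappa\ge c\delta$.

It follows that $\sum_i\min\{g_i,s\}\ge cs$. This is clear if some $g_i$ exceeds $s$, and otherwise it follows from $\sum_i g_i\ge(\sum_i g_i^\kappa)^{1/\kappa}$. The initial part of length $\min\{g_i,s\}$ of each component lies in $G_s\cap E_j$. Hence every ray from $x_j$ meets $G_s\cap E_j$ in a set of length at least $cs$. Integration in polar coordinates proves the claim.

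\smallskip
\noindent\textbf{Step 3.} Summing over $j$, we obtain $|G_s|\ge c\,s^{m-r\kappa}$. Since $K_0$ is closed, the bounded sets $G_s$ decrease to the empty set as $s\to0$. Thus $|G_s|\to0$, which forces $r\kappa<m$.
\end{proof}

\section{Curves with prescribed action coordinates}\label{sec:strands}

From now on, $n\ge3$, $0\le\alpha<2$, and $P$ is a polytope as in Theorem \ref{thm1} whose vertices satisfy \eqref{crit}. Let $\mathcal V$ contain one vertex from each antipodal pair. Fix $\beta\in(\alpha/2,1)$ such that
\begin{equation}\label{beta}
(1+\beta)(\rk v-1)<m\quad\text{for all } v\in\mathcal V.
\end{equation}

\begin{prop}\label{prop:strands}
There are pairwise disjoint $\Z^n$-invariant open sets $U_v\subset\R^n$, $v\in\mathcal V$, each carrying the following objects.
\begin{itemize}
\item[(S1)] A function $t$, defined locally up to an additive constant, whose gradient is a periodic vector field with $|Dt|\ge c$, $Dt\in C^{\beta}$, and $|Dt|\in C^\alpha$. We write $X:=Dt/|Dt|^2$.
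\item[(S2)] A nonempty $\Z^n$-invariant family of curves $\gamma:\R\to U_v$, called \emph{strands}, with $\dot\gamma=X(\gamma)$. The closure $\Lambda_v$ of their union lies in $U_v$.
\item[(S3)] A map $\Phi$ from the union of the strands to $\R^n$ such that $\Phi-\mathrm{id}$ is bounded and periodic, and $\frac{d}{ds}\Phi(\gamma(s))=v$ on each strand. Near each point of $\Lambda_v$, the map $\Psi:=\Phi-tv$ satisfies
\begin{equation}\label{psi}
|\Psi(x)-\Psi(\tilde x)|\le C|x-\tilde x|^{1+\beta}
\end{equation}
whenever $x,\tilde x$ lie on strands and $t(x)=t(\tilde x)$.
\end{itemize}
\end{prop}

We write points as $(z,y)\in\R\times\R^m$, and call the positive $z$-direction \emph{vertical}. The following observation is used repeatedly. Let $\Gamma(s)$ be a smooth regular curve, and let $E(s):\R^m\to\dot\Gamma(s)^\perp$ be a \emph{parallel} orthonormal frame, meaning that the range of $\dot E$ is tangent to $\Gamma$. In a thin tube about $\Gamma$, the curves
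\begin{equation}\label{par}
s\mapsto\Gamma(s)+E(s)o,\qquad o\in\R^m \text{ fixed},
\end{equation}
are orthogonal to the normal discs $\{s=\mathrm{const}\}$. So they are integral curves of $Ds/|Ds|^2$. Two of them are at distance $|o-\tilde o|$ at equal values of $s$. If $\Gamma$ is planar and vertical near both ends, then a frame that starts as the standard one also ends as the standard one.

\begin{proof}[Proof of Proposition {\rm\ref{prop:strands}}]
We describe the construction for one $v\in\mathcal V$, and put $r:=\rk v-1$. Different vertices interact only in Step 2.

\smallskip
\noindent\textbf{Step 1.} We first cut the line $\R v$ into pieces and encode them. Take a basis $h_0,\dots,h_r\in\Z^n$ of the smallest rational subspace containing $v$, in which the first coordinate of $v$ is positive. After adding integer multiples of $h_1,\dots,h_r$ to $h_0$, we have
\[
Tv=h_0+B\theta,\qquad T>0,\quad\theta\in[0,1)^r,
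\]
where $B$ is the matrix with columns $h_1,\dots,h_r$. Integer and fractional parts of vectors are taken coordinatewise. For $\vt\in[0,1)^r$, put $\vt':=\{\vt+\theta\}$ and $c_0:=\lfloor\vt+\theta\rfloor\in\{0,1\}^r$. The map $\vt\mapsto\vt'$ is a bijection, and
\begin{equation}\label{shift}
B\vt+Tv=h(c_0)+B\vt',\qquad\text{where } h(c):=h_0+Bc\in\Z^n.
\end{equation}

Let $M\ge2$ be an integer. For $k\ge1$, let $e_k(\vt)\in\{0,\dots,M-1\}^r$ be the $k$-th base-$M$ digit of $\vt$, and set $e_0:=0$. The carries $c_k:=\lfloor\{M^k\vt\}+\{M^k\theta\}\rfloor\in\{0,1\}^r$ satisfy
\[
e_k(\vt)+e_k(\theta)+c_k=e_k(\vt')+Mc_{k-1}\quad\text{for } k\ge1.
\]
Define the symbols $\bs_k:=(e_k(\vt),c_k)$ for $k\ge0$. As $\theta$ is fixed, the last identity has the following consequence.
\begin{itemize}
\item[(D)] The symbol $\bs_k$ determines both $e_k(\vt)$ and $e_k(\vt')$. Conversely, $\bs_k$ is determined by $\bs_{k+1}$ together with either one of $e_k(\vt)$, $e_k(\vt')$.
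\end{itemize}

There are $(2M)^r$ possible symbols. Hence there is a map $f$ from the symbols to the closed unit ball of $\R^m$, taking distinct symbols to points at distance at least $100\lambda$, where
\[
\lambda:=c(n)M^{-r/m}\le\frac1{100}.
\]
By \eqref{beta}, we can fix $M$ so large that
\begin{equation}\label{Ml}
M^{-1}\le\lambda^{1+\beta}.
\end{equation}
Put $\rho_k:=\rho\lambda^k$, with $\rho>0$ small and chosen below. Since $\sum_{i>k}\rho_i\le2\rho_{k+1}$, we have:
\begin{itemize}
\item[(E)] Two sums of the form $\sum_i\rho_if(\cdot)$, over the same range of indices, are at distance at least $96\rho_{j+1}$ if their symbols differ at some index $i\le j$.
\end{itemize}

\smallskip
\noindent\textbf{Step 2.} We next build a thickened graph. Choose points $x_v$ and a small $z_0>0$ so that the cylinders $x_v+\{|z|\le2z_0,\ |y|\le z_0\}$, $v\in\mathcal V$, project injectively and disjointly to $\T^n$. Fix a small $\mu>0$. For each $c\in\{0,1\}^r$, join
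\[
x_v+(2z_0,\mu f(0,c))\quad\text{to}\quad x_v+h(c)+(-2z_0,\mu f(0,c))
\]
by a smooth arc which is vertical near its ends and otherwise avoids all integer translates of the cylinders. Because $n\ge3$, general position allows us to make the projections to $\T^n$ of all these arcs, for all $v$ and $c$, embedded and pairwise disjoint. By Lemma \ref{lem:hol}, we may assume that the standard normal frame at the start of each arc is carried to the standard frame at its end.

Extend each arc into its two cylinders by the planar curves
\[
y=\big(\rho+(\mu-\rho)\chi(|z|)\big)f(0,c),\qquad z_0\le|z|\le2z_0.
\]
Here $\chi$ is a fixed smooth nondecreasing function, equal to $0$ near $z_0$ and to $1$ near $2z_0$, and $\mu$ is so small that the slopes are at most $1/10$. The extended arcs $\Gamma_c$ have curvature bounded independently of $\rho$. Inside a cylinder, their horizontal distances are at least $100\rho_1$. For small $\rho$, the tubes of radius $10\rho_1$ about them are therefore embedded and disjoint in $\T^n$.

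Let $U_v$ be the union of all integer translates of these tubes and of the cylinder $x_v+\{|z|<z_0,\ |y|<z_0\}$. Fix $0<\eta<T/(2z_0)$. Parametrize $\Gamma_c$ by $s\in[\eta z_0,T-\eta z_0]$, with $s=\eta z$ near its start and $s=T+\eta z$ near its end. Here $z$ is measured from the center of the relevant cylinder. On the tube we set $t:=s$.

\smallskip
\noindent\textbf{Step 3.} We now define, for each $\vt\in[0,1)^r$, a curve called the \emph{passage} of $\vt$. It runs through the upper half of the cylinder at $x_v$, the tube about $\Gamma_{c_0}$, and the lower half of the cylinder at $x_v+h(c_0)$. In the tube, it is the curve \eqref{par} with $o=\sum_{i\ge1}\rho_if(\bs_i)$.

The two half cylinders are treated simultaneously. We write $e_i$ for $e_i(\vt)$ in the upper half, and for $e_i(\vt')$ in the lower half. For $k\ge-1$, put
\[
y^k:=\sum_{0\le i\le k}\rho_if(e_i,0)+\sum_{i>k}\rho_if(\bs_i).
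\]
For $z_0/2\le|z|\le z_0$, the passage is the vertical line $y=y^{-1}$. This matches the curve in the tube. In the slab
\[
\frac{z_0}{k+3}\le|z|\le\frac{z_0}{k+2},\qquad k\ge0,
\]
it will move from $y^k$ at the inner face to $y^{k-1}$ at the outer face.

Fix such a slab. Group the passages into \emph{cells} according to $(e_0,\dots,e_{k-1})$. A cell has center $q:=\sum_{i<k}\rho_if(e_i,0)$, and distinct centers are at distance at least $96\rho_k$ by (E). Within a cell, group the passages into \emph{bundles} according to $(e_k,\bs_{k+1})$. By (D), $\bs_k$ is constant on a bundle. The center of a bundle has to move
\[
\text{from}\quad q+\rho_kf(e_k,0)+\rho_{k+1}f(\bs_{k+1})
\quad\text{to}\quad q+\rho_kf(\bs_k)+\rho_{k+1}f(\bs_{k+1}).
\]
Each passage keeps its offset $o=\sum_{i\ge k+2}\rho_if(\bs_i)$ from that center, and $|o|\le2\rho_{k+2}$. By (D), distinct bundles in a cell have distinct initial centers and distinct final centers. In each of the two configurations, the centers are thus $100\rho_{k+2}$-separated and lie within $2\rho_k$ of $q$.

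Lemma \ref{lem:move} joins the two configurations by straight moves of one center at a time. During the moves, the centers stay within $8\rho_k$ of $q$ and remain $40\rho_{k+2}$-separated. After translation by $-q$ and scaling by $\rho_k^{-1}$, only finitely many such problems occur, over all $k$ and all cells. We fix one solution for each. In particular, the number of moves is bounded independently of $k$ and $\rho$.

Divide the slab into equal layers, one for each move in the cell under consideration. A layer $z_1\le z\le z_1+\ell$ has thickness $c(k+2)^{-2}\le\ell\le C(k+2)^{-2}$. In this layer, the moving center follows a planar curve
\[
y=Y(z)=q+\rho_kY_*\Big(\frac{z-z_1}{\ell}\Big),
\]
where $Y_*$ belongs to a fixed finite set of smooth functions, each constant near $0$ and near $1$. The passages of the moving bundle are the curves \eqref{par} about $\Gamma(s)=(s,Y(s))$. All other passages of the cell are vertical. The ratio $\rho_k/\ell$ is uniformly small if $\rho$ is small, so these curves are nearly vertical.

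As $z\to0$, a passage converges to the point of $\{z=0\}$ with $y=\sum_{i\ge0}\rho_if(e_i,0)$. Thus the passage of $\vt$ ends at the starting point of the passage of $\vt'$, shifted by $h(c_0)$. Patching the shifted passages in both directions gives complete curves. These curves and their integer translates are the strands.

\smallskip
\noindent\textbf{Step 4.} We define $t$ in the cylinder and verify (S1) and (S2). In a layer as above, let $s=s(z,y)$ be the parameter of the foot of the perpendicular from $(z,y)$ to $\Gamma$. For $|y-Y(z)|\le10\rho_{k+2}$, it is the solution of
\[
s=z+Y'(s)\cdot(y-Y(s)).
\]
Take a smooth function $\zeta$ equal to $1$ on $[0,5]$ and to $0$ on $[10,\infty)$, and set
\[
t:=\eta z+\eta\,\zeta\Big(\frac{|y-Y(z)|}{\rho_{k+2}}\Big)(s-z).
\]
The correction to $\eta z$ vanishes near the faces of the layer and near the other bundles. Corrections from different cells have disjoint supports, and we put $t:=\eta z$ outside all of them. Near the moving bundle, $t=\eta s$. By the observation preceding the proof, all passages are integral curves of $X$ for $z\neq0$, once they are parametrized by $t$.

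Put $\kappa_k:=\rho_k/\ell\le C(k+2)^2\rho_k$. In the variables $\hat z=(z-z_1)/\ell$ and $\hat y=(y-q)/\rho_k$, the equation for $\hat s=(s-z_1)/\ell$ reads
\[
\hat s=\hat z+\kappa_k^2\,Y_*'(\hat s)\cdot(\hat y-Y_*(\hat s)).
\]
By the implicit function theorem, $t=\eta(z+\ell\kappa_k^2G(\hat z,\hat y))$, where the derivatives of $G$ of each order are bounded uniformly in $k$. Hence
\[
Dt=\eta\big(1+\kappa_k^2G_{\hat z},\ \kappa_kD_{\hat y}G\big).
\]
The horizontal component enters $|Dt|$ quadratically. So, in the $k$-th slab and for $j=0,1,2$,
\[
\big|D^j\big(Dt-(\eta,0)\big)\big|\le C\kappa_k\rho_k^{-j},\qquad
\big|D^j\big(|Dt|-\eta\big)\big|\le C\kappa_k^2\rho_k^{-j}.
\]
Both $Dt-(\eta,0)$ and $|Dt|-\eta$ are sums over $k$ of smooth functions supported in the $k$-th slab. By interpolation, their respective $C^\beta$ and $C^\alpha$ norms are bounded by
\[
C\sum_k(k+2)^2\rho_k^{1-\beta}<\infty
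\qquad\text{and}\qquad
C\sum_k(k+2)^4\rho_k^{2-\alpha}<\infty.
\]
In the tubes $t$ is smooth, and at their ends it agrees with $\eta z$ up to a constant. This proves (S1). Since $X$ is continuous, the strands satisfy $\dot\gamma=X(\gamma)$ at $z=0$ as well. They stay at a positive distance from the complement of $U_v$, so (S2) holds.

\smallskip
\noindent\textbf{Step 5.} Finally, we prescribe the action coordinates. On the passage of $\vt$, along which $t$ runs from $0$ to $T$, set
\[
\Phi:=B\vt+tv,
\]
and extend by $\Phi(x+l)=\Phi(x)+l$ for $l\in\Z^n$. The estimate below shows that distinct passages do not meet in $\T^n$, except where one ends and the next begins. At those points the definitions agree by \eqref{shift}. It remains to prove \eqref{psi}.

In a cylinder, $\Psi$ equals, up to a constant, $B$ applied to the point of $[0,1)^r$ with digits $e_1,e_2,\dots$. In a tube the same holds with the digits $e_i(\vt)$. Consider two strands at the same value of $t$, and let $j\ge1$ be the first index at which their digits differ. Their values of $\Psi$ differ by at most $CM^{-j}$. We claim that their distance is at least $\rho_{j+2}$.

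In the $k$-th slab there are three cases.
\begin{itemize}
\item If $j<k$, the centers of the two cells are $96\rho_{j+1}$ apart by (E), and each strand is within $9\rho_k\le9\rho_{j+1}$ of the axis of its cell.
\item If $j\ge k$ and the bundles are different, the distance is at least $36\rho_{k+2}$.
\item If the bundles are the same, then $j\ge k+2$ and the symbols $\bs_j$ differ, by (D). The distance equals the distance between the offsets, so (E) applies.
\end{itemize}
In a tube, and for $z_0/2\le|z|\le z_0$, the claim follows from (D) and (E) as in the third case. At $z=0$ it follows directly from (E). This proves the claim. By \eqref{Ml}, $M^{-j}\le C\rho_{j+2}^{1+\beta}$, and \eqref{psi} follows.
\end{proof}

\section{Proofs of Theorem \ref{thm1} and Corollary \ref{cor3}}\label{sec:suf}

We keep the notation of Proposition \ref{prop:strands}, and put $\Lambda:=\bigcup_{v\in\mathcal V}\Lambda_v$ and $\delta(x):=\dist(x,\Lambda)$.

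\subsection{Extension of the action coordinates}
The next lemma uses a variant of McShane's extension formula. Its point is that the error is quadratically small in the direction of the strands.

\begin{lem}\label{lem:ext}
The map $\Phi$ has a Lipschitz extension to $\R^n$ such that $\Phi-\mathrm{id}$ is periodic and, almost everywhere in a neighborhood of $\Lambda_v$,
\begin{equation}\label{err}
D\Phi=v\otimes Dt+\mathcal E,\qquad
|\mathcal E|\le C\delta^\beta,\qquad|\mathcal E\,Dt|\le C\delta^{2\beta}.
\end{equation}
\end{lem}
\begin{proof}
We first work near a point $x_0\in\Lambda_v$, with a fixed branch of $t$. Parametrize the pieces of strands passing near $x_0$ by $t$, on a common small interval about $t(x_0)$. On each piece $\gamma$, a given component of $\Psi$ has a constant value $\psi_\gamma$. Add to the family of pairs $(\gamma,\psi_\gamma)$ all its uniform limits. The family is now compact, consists of integral curves of $X$, and satisfies
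\[
|\psi_\gamma-\psi_{\tilde\gamma}|\le C_0|\gamma(s)-\tilde\gamma(s)|^{1+\beta}\quad\text{for all } s.
\]
For $x$ near $x_0$, write $\xi_\gamma(x):=x-\gamma(t(x))$, and define the Lipschitz function
\[
\psi(x):=\min_\gamma\big\{\psi_\gamma+4C_0|\xi_\gamma(x)|^{1+\beta}\big\}.
\]
Let $\gamma$ attain this minimum, and let $\gamma_0$ minimize $|\xi_{\gamma_0}(x)|$. Since $t$ and the curves are uniformly Lipschitz, $|\xi_{\gamma_0}(x)|\le C\delta(x)$. Comparing $\gamma$ with $\gamma_0$ gives
\[
4|\xi_\gamma|^{1+\beta}\le4|\xi_{\gamma_0}|^{1+\beta}+(|\xi_\gamma|+|\xi_{\gamma_0}|)^{1+\beta}
\le6|\xi_{\gamma_0}|^{1+\beta}+2|\xi_\gamma|^{1+\beta}.
\]
Thus $|\xi_\gamma(x)|\le C\delta(x)$. In particular, $\psi$ extends the given values on the strands.

At a point of differentiability, $D\psi$ equals the gradient of the $C^1$ function $4C_0|\xi_\gamma|^{1+\beta}$. Since $Dt\cdot X=1$, we have
\[
D\xi_\gamma(x)\,X(x)=X(x)-X\big(\gamma(t(x))\big)=O(|\xi_\gamma(x)|^\beta)
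\]
by (S1). Therefore $|D\psi|\le C\delta^\beta$ and $|D\psi\cdot X|\le C\delta^{2\beta}$. Applying this to each component yields a local extension of $\Phi$ that satisfies \eqref{err}.

Cover the image of $\Lambda$ in $\T^n$ by finitely many small balls with such extensions $\Phi_i$. Take smooth functions $\zeta_i$ supported in these balls, with $\sum_i\zeta_i=1$ near $\Lambda$, and set
\[
\Phi:=\mathrm{id}+\sum_i\zeta_i(\Phi_i-\mathrm{id}).
\]
On an overlap, $\Phi_i-\Phi_j$ vanishes on $\Lambda$ and has gradient $O(\delta^\beta)$, so it is $O(\delta^{1+\beta})$ near $\Lambda$. The terms of $D\Phi$ involving the $D\zeta_i$ are therefore $O(\delta^{1+\beta})$. As $1+\beta>2\beta$, we obtain \eqref{err}.
\end{proof}

\subsection{Construction of the speed}

\begin{proof}[Proof of Theorem {\rm\ref{thm1}}]
Necessity follows from Theorem \ref{thm2}. For sufficiency, let $N$ be the norm with unit ball $P$, and let $P^\circ$ be the polar body. For $p\in P^\circ$ we have $|p\cdot v|\le1$ for each $v\in\mathcal V$. By \eqref{err}, almost everywhere near $\Lambda_v$,
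\[
|D(p\cdot\Phi)|^2=\big|(p\cdot v)Dt+\mathcal E^{\mathsf T}p\big|^2\le|Dt|^2+C\delta^{2\beta}.
\]
Since $|Dt|\ge c$, this gives
\begin{equation}\label{grad}
|D(p\cdot\Phi)|\le|Dt|+C\delta^{2\beta}\quad\text{a.e. near }\Lambda,\text{ uniformly in } p\in P^\circ.
\end{equation}

For $k\ge0$, let $\chi_k$ be the mollification at scale $2^{-k-1}$ of the indicator function of $\{\delta>2^{-k}\}$. Then $\|\chi_k\|_{C^\alpha}\le C2^{\alpha k}$. Because $\alpha<2\beta$, the periodic function
\[
w:=\sum_{k\ge0}2^{-2\beta k}\chi_k
\]
belongs to $C^\alpha$. It vanishes on $\Lambda$ and satisfies $w\ge c\delta^{2\beta}$. Take a smooth periodic function $\zeta\ge0$, supported in $\bigcup_vU_v$ and equal to $1$ near $\Lambda$, and define
\[
b:=\zeta|Dt|+C_*w,\qquad a:=\frac1b.
\]
The function $b$ is positive and periodic, and it belongs to $C^\alpha$ by (S1). So $a$ satisfies (H1)--(H2).

By \eqref{grad} and the boundedness of $D\Phi$, we can fix $C_*$ so large that $|D(p\cdot\Phi)|\le b$ almost everywhere, for all $p\in P^\circ$. As $b$ is continuous, mollification shows that $p\cdot(\Phi(y)-\Phi(x))\le d_a(x,y)$. Taking the maximum over $p$, and recalling that $\Phi-\mathrm{id}$ is bounded, we find
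\[
d_a(x,y)\ge N(y-x)-C.
\]
Hence $D_a\subset P$.

Conversely, let $\gamma$ be a strand for $v\in\mathcal V$. Along it, $b(\gamma)|\dot\gamma|=|Dt|\,|X|=1$. By (S3), $\gamma(s)-sv$ is bounded. Thus $d_a(0,sv)\le s+C$ for $s>0$, and $\pm v\in D_a$. Since $D_a$ is convex, $P\subset D_a$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor3}}]
Part (i) is the result of \cite{JTY1} recalled in the introduction. For $n=3$, condition \eqref{crit} means $\rk v\le2$ when $\alpha<2$, and $\rk v=1$ when $\alpha=2$. Parts (ii) and (iii) now follow from Theorems \ref{thm1} and \ref{thm2}.
\end{proof}

\subsection{Further discussions}
Two questions are not settled here. The first is whether \eqref{crit} is sufficient at $\alpha=2$ when $n\ge4$. Our slabs have summable thicknesses, and for this reason the estimate on $|Dt|$ in Step 4 fails at that exponent. The second is the realization of bodies that are not polytopes. Theorem \ref{thm2} applies to them, but we do not know whether, for $n\ge3$, a vertex of rank $n$ is the only obstruction for continuous speeds.

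\appendix

\section{Two geometric lemmas}\label{sec:app}

In both lemmas, $m\ge2$.

\begin{lem}\label{lem:move}
Let $0<\sigma\le10^{-4}$. Let $(y_j)$ and $(y_j')$ be two $100\sigma$-separated families in $\overline B_2\subset\R^m$, with the same finite index set. One can take each $y_j$ to $y_j'$ by finitely many straight moves of one point at a time, so that the points stay in $B_8$ and remain $40\sigma$-separated.
\end{lem}
\begin{proof}
Fix a unit vector $\nu$. First move the points, one after another, to the positions $y_j'+5\nu$. Then move them to the positions $y_j'$. Whenever a point starts or finishes its journey, the configuration is $100\sigma$-separated and lies in $\overline B_7$. The closed balls of radius $40\sigma$ about the resting points are thus disjoint and contained in $B_8$. Since $m\ge2$, their complement in $B_8$ is open and connected. It therefore contains a polygonal path from the position of the moving point to its destination.
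\end{proof}

\begin{lem}\label{lem:hol}
Let $\Gamma\subset\R\times\R^m$ be a smooth embedded arc that is vertical near both ends. It can be modified, in an arbitrarily small ball about a point of its initial vertical piece, so that it remains embedded and the parallel normal frame which is standard at its start is also standard at its end.
\end{lem}
\begin{proof}
The unit tangent of $\Gamma$ traces a loop on the sphere $\mathbb S^m$, based at the vertical direction. A parallel normal frame is a frame parallel along this loop, so it ends rotated by the holonomy $R\in SO(m)$. Small loops in the coordinate great $2$-spheres through the base point produce all small rotations of the coordinate planes of $\R^m$, and these generate $SO(m)$. Hence $R^{-1}$ is the holonomy of a smooth loop that lies in a small cap and is constant near its ends.

A curve having this loop as its unit tangent is a graph over the $z$-axis. Continue it by a planar graph, vertical near its ends, which returns to the original vertical line. This continuation has trivial holonomy. A sufficiently small copy of the resulting curve can be inserted into the initial piece of $\Gamma$.
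\end{proof}

\end{document}
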